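\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CW}{\mathcal W}
\newcommand{\bC}{\mathbf C}
\newcommand{\bi}{\mathbf i}
\newcommand{\bu}{\mathbf u}
\newcommand{\m}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\brho}{{\boldsymbol\rho}}
\newcommand{\btau}{{\boldsymbol\tau}}
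\newcommand{\blambda}{{\boldsymbol\lambda}}

\begin{document}

\title[Orderable ideals and Lipschitz equivalence]{Orderable ideals and Lipschitz equivalence of Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falconer and Marsh asked how the contraction ratios of a dust-like self-similar set determine its Lipschitz class. Rao and Zhang gave the answer for coplanar ratios, and Xi and Xiong for commensurable ratios.

We attach to every contraction vector a semigroup ring, together with those quotients that satisfy the Moran equation and can be totally ordered, and we prove that these data are Lipschitz invariants. Our main theorem says that they decide the equivalence of $E$ with an arbitrary dust-like self-similar set whenever a certain integer, the period of $E$, is equal to $1$, or more generally is invertible in a ring attached to $E$. The rank is arbitrary, and the hypothesis can be ensured by a condition on the extremal ratios alone. An example shows that the new invariants separate sets with the same dimension, semigroup and directional growth function.
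\end{abstract}

\maketitle

\section{Introduction}

Two subsets $E$ and $F$ of Euclidean spaces are called \emph{Lipschitz equivalent}, in symbols $E\sim F$, when some bijection $f:E\to F$ satisfies
\[
C^{-1}|a-b|\le |f(a)-f(b)|\le C|a-b|\qquad (a,b\in E)
\]
with a constant $C$.

A self-similar set is \emph{dust-like} if its first-level pieces are disjoint. Given a \emph{contraction vector} $\brho=(\rho_1,\dots,\rho_m)\in(0,1)^m$ with $m\ge2$, let $\D(\brho)$ be the family of dust-like self-similar sets with these ratios, in Euclidean spaces of any dimension. Its members are mutually equivalent, and their dimension $\delta$ solves $\sum\rho_i^\delta=1$. The problem of Falconer and Marsh \cite{FM} is to tell from $\brho$ and $\btau=(\tau_1,\dots,\tau_n)$ whether $\D(\brho)\sim\D(\btau)$.

Falconer and Marsh showed that the field generated by the $\rho_i^\delta$ is an invariant, and that the multiplicative semigroups of equivalent vectors agree up to taking powers. Xi \cite{Xi} characterized equivalence by the existence of a common graph-directed structure. Criteria in terms of the ratios were found for special classes. Rao, Ruan and Wang \cite{RRW} treated vectors of full rank and vectors of length two. Rao and Zhang \cite{RZ} proved that the directional growth function of the higher dimensional Frobenius problem \cite{FRZ} is an invariant, and used it to classify coplanar vectors. Xi and Xiong settled the case of rank one \cite{XX}, and showed that the semiring generated by the $\rho_i^\delta$ is always an invariant \cite{XX13}. For recent work on the related question of Lipschitz surjections, see \cite{RX,Gas}.

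The present paper gives a criterion for vectors of any rank, coplanar or not.

By \cite{FM}, we may assume that $\brho$ and $\btau$ have a common \emph{pseudo-basis} in the sense of \cite{RRW}. This is a tuple $\blambda=(\lambda_1,\dots,\lambda_s)$ of multiplicatively independent positive numbers with
\[
\rho_i=\blambda^{X_i},\qquad \tau_j=\blambda^{Y_j},\qquad X_i,Y_j\in\Z^s,
\]
where each of the families $X=(X_i)$ and $Y=(Y_j)$ spans $\Q^s$. Another choice of $\blambda$ amounts to a rational linear change of exponents, which affects nothing below. Since rank one is known, \emph{we assume $s\ge2$}.

Put $\J=\N X_1+\dots+\N X_m$, and let $\bC$ be the real cone spanned by $X$. We call the extremal rays of $\bC$ its \emph{edges}. For an additive semigroup $\M\subset\Q^s$ and an edge $L$, let $\M_L$ be the group generated by $\M\cap L$. Write $\Z[\M]$ for the ring of integer combinations of the monomials $x^z=x_1^{z_1}\cdots x_s^{z_s}$, $z\in\M$. Set
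\[
p_i=x^{X_i},\quad q_j=x^{Y_j},\qquad P=\sum_i p_i,\quad Q=\sum_j q_j .
\]
The \emph{Moran hypersurface} of $\brho$ is $H=\{x\in(0,\infty)^s: P(x)=1\}$. Let $\CO$ be the ring of functions on $H$ generated by $p_1,\dots,p_m$. We add a subscript $X$ or $Y$ when the objects attached to $\brho$ and $\btau$ must be distinguished.

The semigroup $\J$ is not an invariant, because it shrinks under iteration. So we enlarge it.

\begin{defi}
A semigroup $\M$ with $\J\subset\M\subset\Q^s$ is \emph{admissible} if $x^z|_H\in\CO$ for all $z\in\M$, and $\M\subset\J+\M_L$ for every edge $L$. The sum of all admissible semigroups is admissible, and we denote it by $\J^*$. The \emph{period} of $\brho$ is the least integer $r\ge1$ such that $r\J^*_L\subset\J_L$ for every edge $L$.
\end{defi}

We shall see that $\J^*$ is finitely generated, so the period exists. Put $R=\Z[\J^*]$.

\begin{defi}
An \emph{ordered module} over $\Z[\M]$ is a module whose additive group is totally ordered, in such a way that $w\ge0$ implies $x^zw\ge0$ for all $z\in\M$. An ideal $Z\subset R$ is \emph{orderable} if $R/Z$ can be made an ordered module. Let $\CN=\CN_X$ be the intersection of the orderable ideals containing $1-P$.
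\end{defi}

The quotients $R/Z$ may have nilpotent elements. These carry information which cannot be seen on $H$.

\begin{theorem}\label{main-1}
If $\D(\brho)\sim\D(\btau)$, then
\begin{enumerate}
\item[(i)] $\J_X^*=\J_Y^*$;
\item[(ii)] an orderable ideal of $R$ contains $1-P$ if and only if it contains $1-Q$;
\item[(iii)] for every orderable ideal $Z$ containing $1-P$, the $p_i$ and the $q_j$ generate the same subring of $R/Z$.
\end{enumerate}
\end{theorem}

Our main result is the converse. It places no restriction on $\btau$.

\begin{theorem}\label{main-2}
Suppose that the period of $\brho$ is $1$, or more generally is invertible in $\CO_X$. Then $\D(\brho)\sim\D(\btau)$ if and only if {\rm(i)}, {\rm(ii)} and {\rm(iii)} hold.
\end{theorem}

\begin{cor}\label{cor}
For vectors with invertible period, the finitely generated semigroup $\J^*$ and the ideal $\CN\subset\Z[\J^*]$ form a complete Lipschitz invariant.
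\end{cor}

Here is a simple test for the hypothesis. For an edge $L$, let $g\in L$ generate $\J_L$. Write the $X_i$ lying on $L$ as $k_ig$, and let $\xi_L>0$ solve $\sum\xi^{k_i}=1$. Then
\begin{equation}\label{test}
\xi_L\text{ is not a proper power in }\Z[\xi_L]\quad\Longrightarrow\quad \J_L^*=\J_L .
\end{equation}
If this applies to every edge, the period is $1$, \emph{whatever the ratios off the edges may be}. The period is also invertible whenever it divides the multiplicity of every ratio.

The next example shows that the orderable ideals cannot be replaced by the earlier invariants listed above.

\begin{example}\label{exam}
Let $s\ge2$. Write $x=(u,y_1,\dots,y_{s-1})$, $y=\sum y_l$ and $f=1-u-u^2-y-uy$. For any $\blambda\in(0,1)^s$ with independent entries, the polynomials
\begin{gather*}
P=4u^3+u^6+(1+2u+3u^2+u^3+u^5)y,\\
P'=P-uyf,\qquad P''=P'-uy^2f
\end{gather*}
define contraction vectors $\brho,\brho',\brho''$. All three have period $1$, and they have the same dimension, semigroup, Moran hypersurface and directional growth function. However,
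\[
\D(\brho)\not\sim\D(\brho'),\qquad \D(\brho')\sim\D(\brho'').
\]
\end{example}

Our results fall short of a full solution of the problem in two respects. We do not classify pairs in which neither period is invertible. We also do not give an algorithm that tests (ii) and (iii) in general.

Several ideas are borrowed. Theorem \ref{main-1} starts from the measure-preserving property of Cooper--Pignataro \cite{CP} and Xi--Ruan \cite{XR}, in the form given in \cite{RRW}, and the maps we construct are graph-directed as in \cite{Xi}. The use of $H$ and of its boundary faces parallels the work of Marcus and Tuncel on Markov chains \cite{MT}. Lemma \ref{polya} is a positivity statement of a well-known kind, compare Handelman \cite{Han}. Keeping counters bounded by choosing moves according to their signs is a familiar device in energy games \cite{JLS}. The central new step is Proposition \ref{poisson}, which turns membership in $\CN$ into a finite-valued solution of a linear equation on a tree.

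Sections 2 and 3 develop the properties of $H$ and of orderable ideals. Theorem \ref{main-1} is proved in Section 4. Sections 5 and 6 prove Theorem \ref{main-2} for period $1$. Section 7 completes its proof and treats Corollary \ref{cor} and Example \ref{exam}.

\section{\textbf{The Moran hypersurface}}

A \emph{polynomial} is an element of $\Z[\Q^s]$. It is \emph{positive} if its coefficients are non-negative. Put $\ell(z)=-\log\blambda^z$. This linear form is injective on $\Q^s$ and positive on $\bC\setminus\{0\}$. For a word $\bi=i_1\dots i_k$, put $\kappa(\bi)=\sum_a X_{i_a}$ and $p_\bi=x^{\kappa(\bi)}$. Words for $\btau$ are denoted by $\omega,\nu$, and $\kappa(\omega)$, $q_\omega$ are defined in the same way.

\subsection{Boundary points}
The flow $x_k\mapsto\lambda_k^tx_k$ multiplies $x^z$ by $e^{-t\ell(z)}$. Each orbit meets $H$ exactly once, transversally. Hence $H$ is a connected analytic manifold of dimension $s-1$, and $H_X\subset H_Y$ implies $H_X=H_Y$.

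\begin{lemma}\label{basic}
{\rm(i)} Let $\M$ be a finitely generated semigroup with $\J\subset\M\subset\bC\cap\Q^s$. Let $\chi:\Z[\M]\to\R$ be a ring homomorphism which is non-negative on monomials and has $\chi(P)=1$. Then $\chi$ is a limit of evaluations at points of $H$.

{\rm(ii)} The function $x^z$ is bounded on $H$ if and only if $z\in\bC$.

{\rm(iii)} A positive polynomial with exponents in $\bC$ and with positive infimum on $H$ has an exponent on every edge.

{\rm(iv)} Let $z_L\in\J\cap L$ for each edge $L$. Then $\kappa(\bi)\in\bigcup_L(z_L+\J)$ for all long words $\bi$. In particular the $x^{z_L}$ generate the unit ideal of $\Z[\J]/(1-P)$. Moreover, if $z\in\J+\J_L$ for all $L$, then $x^zP^k\in\N[\J]$ for large $k$.

{\rm(v)} $\J^*$ lies in $\bC$ and is a finite union of translates of $\J$.
\end{lemma}

\begin{proof}
(i) The exponents on which $\chi$ is positive are those on some face of $\bC$, and there $\chi(x^z)=e^{h(z)}$ for a linear form $h$. Take a linear form $\varphi\ge0$ on $\bC$ which vanishes exactly on that face. The points defined by $x^z=e^{h(z)-k\varphi(z)}$ converge to $\chi$ as $k\to\infty$. Their flow times to $H$ tend to $0$.

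(ii), (iii) On $H$ we have $x^z\le1$ for $z\in\bC$. If $\varphi$ supports a non-zero face, the points defined by $x^z=e^{-k\varphi(z)}$ satisfy $1\le P\le m$, so they flow to $H$ in bounded time. For (ii), let $\varphi$ support a facet and have $\varphi(z)<0$. For (iii), let it support the given edge.

(iv) We may assume that all $z_L\neq0$. A multiple of each $X_i$ is then a non-empty sum of $z_L$'s, which gives the first claim. The second follows from $1\equiv P^k$. For the third, choose $z_L$ with $z+z_L\in\J$.

(v) The inclusion follows from (ii). The map $z\mapsto x^z|_H$ is injective, since $\blambda^\delta\in H$. It embeds the group $G$ generated by $\J^*$ into the unit group of the domain $\CO[p_1^{-1},\dots,p_m^{-1}]$. A domain finitely generated over $\Z$ has a finitely generated unit group \cite{Sam}, so $G$ is a lattice. Thus $\Z[\bC\cap G]$ is a finite module over the Noetherian ring $\Z[\J]$, and so is $\Z[\J^*]$.
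\end{proof}

We can now prove \eqref{test}. Suppose $x^{ag/b}|_H\in\CO$, with $a,b$ coprime positive integers. Pass to the limit $\chi$ that vanishes off $L$ and has $\chi(x^g)=\xi_L$. This gives $\xi_L^{a/b}\in\Z[\xi_L]$. Since $\xi_L$ is a unit of this ring, $\xi_L^{1/b}$ belongs to it, and so $b=1$.

\subsection{Cut sets and positivity}
A \emph{cut set} is a finite set of words whose cylinders form a partition. Let $\CW(t)$ be the cut set of minimal words with $\ell(\kappa(\bi))\ge t$. Define a linear map $\pi_t$ on polynomials recursively by
\[
\pi_tx^z=x^z\ \text{ if }\ell(z)\ge t,\qquad \pi_tx^z=\pi_t(Px^z)\ \text{ otherwise.}
\]
It preserves positivity and classes modulo $1-P$, and $\pi_t1=\sum_{\CW(t)}p_\bi$.

If $a=(1-P)h$, then $h=a\sum_kP^k$. So for a semigroup $\M\supset\J$ and $a\in\Z[\M]$, divisibility by $1-P$ means the same in $\Z[\M]$ as in $\Z[\Q^s]$.

\begin{lemma}\label{cut}
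If $a\equiv b$ modulo $1-P$, and $\ell\le t$ on all exponents of $a$ and $b$, then $\pi_ta=\pi_tb$. In particular, if positive polynomials satisfy $\sum a_l\equiv1$, then for large $t$ there is a partition $(\Omega_l)$ of $\CW(t)$ with $\sum_{\Omega_l}p_\bi=\pi_ta_l$.
\end{lemma}

\begin{proof}
Write $a-b=(1-P)h$. Comparing top terms shows that $\ell<t$ on the exponents of $h$. Hence $\pi_th=\pi_t(Ph)$.
\end{proof}

Put $B=\Z[\J]/(1-P)$. Let $A\subset B$ be the image of $\N[\J]$, and let $V$ be the kernel of $B\to\CO$.

\begin{lemma}\label{polya}
If $b\in B$ and $\inf_Hb>0$, then $b\in A$. In particular $1+V\subset A$. For $v\in V$ and $k\ge1$, one can write $v=v^+-v^-$ with $v^+$, $v^-$ and $1-k(v^++v^-)$ in $A$.
\end{lemma}

\begin{proof}
Present $B$ as $\Z[t_1,\dots,t_m]/(\sum t_i-1,h_1,\dots,h_l)$ and lift $b$ to $\tilde b$. By Lemma \ref{basic}(i), $\tilde b>0$ at the common zeros of the $h_j$ in the standard simplex. So $\tilde b+N\sum h_j^2>0$ on the whole simplex for a large integer $N$. Homogenize this polynomial by means of $\sum t_i$. P\'olya's theorem \cite{Pol} states that a form which is positive on the simplex has non-negative coefficients after multiplication by a power of $\sum t_i$. Hence $b\in A$.

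Since $1\pm kv\in A$, Lemma \ref{cut} shows that $\pi_t1\pm k\pi_tv$ is positive for large $t$. Take for $v^\pm$ the positive and negative parts of $\pi_tv$.
\end{proof}

\subsection{Multiplicity}
Let $\m(z)$ be the number of words with $\kappa(\bi)=z$.

\begin{theorem}[\cite{FRZ}]\label{frz}
For every $C_0$ there is $C$ such that $\m(z')\le C(1+|z|)^C\m(z)$ whenever $z,z'\in\J$ and $|z-z'|\le C_0$.
\end{theorem}

\begin{lemma}\label{growth}
For each $b\in\bC$ there is $C$ such that
\[
\inf_{x\in H}x^{-z-b}\le C(1+|z|)^C\,\m(z)\qquad(z\in\J).
\]
\end{lemma}

\begin{proof}
The point $z_1=z+b+\sum X_i$ is interior to $\bC$, so $x^{z_1}$ attains its maximum on $H$ at some $x$. By Lagrange's rule, $z_1=\sum a_iX_i$, where $a_i=Tx^{X_i}$ and $0<T=O(1+|z|)$. The function $h(a)=\sum a_i\log(\sum_ja_j/a_i)$ increases in each variable, and here $e^{h(a)}=x^{-z_1}\ge x^{-z-b}$.

Put $k_i=\lceil a_i\rceil$, $k=\sum k_i$ and $z'=\sum k_iX_i$. The usual entropy bound gives
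\[
\m(z')\ge\frac{k!}{k_1!\cdots k_m!}\ge(k+1)^{-m}e^{h(a)} .
\]
As $|z'-z|$ is bounded, Theorem \ref{frz} applies.
\end{proof}

Conversely, $\m(z)x^z\le1$ on $H$, because words with the same value of $\kappa$ have disjoint cylinders. So $\J$ and $H$ determine $\m$ up to polynomial factors. Hence they determine the directional growth function, which is the exponential growth rate of $\m$ along rays.

\section{\textbf{Orderable ideals}}

Let $I$ be the kernel of $R\to\CO$. Since $H$ is connected and analytic and $\CO$ is countable, there is a point $x_0\in H$ at which no non-zero element of $\CO$ vanishes. Evaluation at $x_0$ orders $R/I$, so $\CN\subset I$. We show that $I/\CN$ is nilpotent.

The first lemma, like Lemma \ref{basic}(i), remains valid when $s=1$ or $m=1$. This allows us to apply it to faces.

\begin{lemma}\label{normal}
Let $G\subset\Q^s$ be a lattice containing $\J$. Let $W$ be an ordered module over $\Z[\bC\cap G]$ on which $P$ acts as the identity. Then every $v\in\Z[\bC\cap G]$ that vanishes on $H$ annihilates $W$.
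\end{lemma}

\begin{proof}
Let $f$ be the greatest common divisor of $v$ and $1-P$ in $\Z[G]$, and write $1-P=fg$. Normalize $f$ and $g$ to have $\ell$-lowest exponent $0$. Their Newton polytopes add up to that of $1-P$, so they lie in $\bC$. The coprime polynomials $g$ and $v/f$ cannot both vanish on the hypersurface $H$. Hence $f$ vanishes on $H$.

Let $\partial x^z=\ell(z)x^z$. On $H$ we have $g\,\partial f=-\partial P$, where $\partial f$ is bounded and $\partial P\ge\min\ell(X_i)$. Therefore $\inf_H|g|>0$.

Since $gv$ is a multiple of $1-P$, it suffices to show that $g$ acts injectively. First note that $x^zw\le w$ for $w\ge0$ and $z\in\bC\cap G$. Otherwise $x^{kz}w>w$ for all $k\ge1$, which is impossible when $kz\in\J$.

Suppose now that $gw=0$ and $w>0$. Take the convex subgroup generated by $w$, and factor out the elements that are infinitesimal compared with $w$. The quotient is archimedean, so it embeds in $\R$. Monomials act on it by order-preserving endomorphisms, that is, by non-negative scalars. We obtain a homomorphism $\chi$ as in Lemma \ref{basic}(i) with $\chi(g)=0$. This contradicts $\inf_H|g|>0$.
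\end{proof}

\begin{lemma}\label{nil}
There is $K_0\ge1$ with $I^{K_0}\subset\CN$.
\end{lemma}

\begin{proof}
Fix $v\in I$ and an orderable ideal $Z\ni1-P$. Suppose that $v$ is not nilpotent on $R/Z$. As $R$ is Noetherian, we may pass to a quotient $W$ by a convex submodule so that $v$ is not nilpotent on $W$, but is nilpotent on every further quotient by a non-zero convex submodule.

The kernel of a monomial is convex. So every monomial that is not injective on $W$ annihilates $v^kW$ for some $k$, and by finite generation one $k$ serves for all of them. The injective monomials are those on some face $\mathbf F$ of $\bC$. Thus $P$ and $v$ act on $v^kW\neq0$ through their parts $P_{\mathbf F}$ and $v_{\mathbf F}$ supported on $\mathbf F$. In particular $\mathbf F\ne\{0\}$.

By Lemma \ref{basic}(i), $v_{\mathbf F}$ vanishes on the Moran hypersurface of $P_{\mathbf F}$. Invert the monomials on $\mathbf F$; the order of $v^kW$ extends to the localization. Lemma \ref{normal} then gives $v^{k+1}W=0$, a contradiction.

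The sets $\{a\in R:a\ge0\}$, for all orders on all such quotients $R/Z$, form a closed subset of $\{0,1\}^R$. It is covered by the increasing open conditions $\pm v^k\ge0$. By compactness, a power of $v$ lies in $\CN$. Finally, $I$ is finitely generated.
\end{proof}

\begin{lemma}\label{roots}
Let $\mathfrak a$ be an ideal with $(1-P)+I^k\subset\mathfrak a\subset I$ for some $k$. Let $S$ be the image of $\Z[\J]$ in $\bar R=R/\mathfrak a$, and let $r$ be the period. Then $r^e\bar R\subset S$ for some $e$. If $r$ is invertible in $\CO$, then $S=\bar R$.
\end{lemma}

\begin{proof}
Fix an edge $L$, and invert $r$ and the monomials of $\J\cap L$ in both rings. Then $\bar R$ is generated over $S$ by $t=x^g$, where $g$ generates $\J^*_L$, and $t^r$ is a unit of $S$. Since $S$ maps onto the corresponding localization of $\CO$, there is $a\in S$ with $t-a$ nilpotent, and $a$ is a unit. Now $t/a$ is the unique unipotent $r$-th root of $t^r/a^r$. It is given by a finite binomial series with coefficients in $\Z[1/r]$, so $t\in S$.

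By Lemma \ref{basic}(iv), these localizations cover $S[1/r]$. Hence the finite $S$-module $\bar R/S$ is killed by a power of $r$. An integer which is invertible in $\CO$ is invertible in $S$, and this gives the last claim.
\end{proof}

\section{\textbf{Proof of Theorem \ref{main-1}}}

Let $E\in\D(\brho)$ and $F\in\D(\btau)$, with cylinders $E_\bi$ and $F_\omega$. Write $\rho_\bi$ and $\tau_\omega$ for the corresponding products of ratios.

\begin{theorem}[\cite{FM,RRW}; see also {\cite[Section 2]{RRW13}}]\label{finite}
Let $f:F\to E$ be a bi-Lipschitz bijection. There is a word $\omega_0$ such that every $f(F_{\omega_0\omega})$ is a disjoint union of a bounded number of cylinders $E_\bi$, with all quotients $\rho_\bi/\tau_{\omega_0\omega}$ in a fixed finite set.
\end{theorem}

For a disjoint union $U=\bigcup E_\bi$, the class $[U]=\sum p_\bi$ is well defined modulo $1-P$. Identifying $F_{\omega_0}$ with $F$, we get a homeomorphism $h$ of $F$ onto a clopen subset of $E$ for which
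\[
\theta(\omega)=q_\omega^{-1}[h(F_\omega)]
\]
takes finitely many values. After passing to a smaller cylinder, every value is taken on some extension of every word. Clearly
\begin{equation}\label{harm}
\theta(\omega)=\sum_jq_j\theta(\omega j).
\end{equation}

\medskip
\textbf{Step 1. The hypersurfaces and their rings coincide.}
Evaluate \eqref{harm} at $x\in H_X$, for words at which the positive number $\theta(\omega)(x)$ is largest and smallest. This gives $Q(x)=1$, so $H_X=H_Y=H$. By Lemma \ref{basic}(ii), the two cones agree. The largest value is inherited by all extensions, so all $\theta(\omega)$ restrict to the same function $c$ on $H$.

For all $\omega$, and all $\bi$ with $E_\bi\subset h(F)$, put
\begin{align*}
S(\omega)&=\{\kappa(\bi')-\kappa(\omega): E_{\bi'}\subset h(F_\omega)\},\\
S'(\bi)&=\{\kappa(\omega')-\kappa(\bi): h(F_{\omega'})\subset E_\bi\}.
\end{align*}
Let $S$ and $S'$ be their unions. Then $S+\J_X\subset S$ and $S'+\J_Y\subset S'$.

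Each $h(F_\omega)$ is a finite union of cylinders, and each such $E_\bi$ is a finite union of images of cylinders. So, as functions on $H$,
\[
c\in\N[S(\omega)],\quad c^{-1}\in\N[S'(\bi)],\quad \Z[S]\subset c\,\CO_Y,\quad \Z[S']\subset c^{-1}\CO_X .
\]
Hence $c\,\CO_X\subset c\,\CO_Y$ and $c^{-1}\CO_Y\subset c^{-1}\CO_X$. Thus $\CO_X=\CO_Y=\CO$, and $x^z|_H\in\CO$ for all $z$ in the semigroup $\M$ generated by $\J_X$, $\J_Y$ and $S+S'$. In particular $\M\subset\bC$.

\medskip
\textbf{Step 2. Proof of (i).}
Fix an edge $L$ and a linear form $\varphi\ge0$ on $\bC$ that vanishes exactly on $L$. Then $\varphi\ge0$ on $S+S'$. By Lemma \ref{basic}(iii), applied to $c\cdot c^{-1}=1$, it vanishes somewhere on each $S(\omega)+S'(\bi)$. So each $S(\omega)$ contains a $\varphi$-minimal element of $S$, and each $S'(\bi)$ contains one of $S'$. The sum of two such elements lies in $\M\cap L$. Modulo $\M_L$, all minimal elements of $S$ therefore equal one vector $z_0$, and those of $S'$ equal $-z_0$.

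If $z=\kappa(\bi)-\kappa(\omega)\in S(\omega)$ and $z'\in S'(\bi)$, then $z+z'\in\J_Y$. Taking $z'$ minimal, and arguing symmetrically, we get
\[
S\subset z_0+\J_Y+\M_L,\qquad S'\subset-z_0+\J_X+\M_L .
\]
Since $S+\J_X\subset S$ and $S'+\J_Y\subset S'$, it follows that $\J_X+\M_L=\J_Y+\M_L\supset\M$. So $\M$ is admissible for both vectors. Consequently $\J_X^*$ contains $\M$ and is admissible for $\btau$. By symmetry, $\J_X^*=\J_Y^*$.

\medskip
\textbf{Step 3. Proof of (ii) and (iii).}
Multiply all $\theta(\omega)$ by a fixed element of $\N[S']$ that equals $c^{-1}$ on $H$. The products $\phi(\omega)\in R/(1-P)$ satisfy \eqref{harm}. They are represented by positive polynomials equal to $1$ on $H$.

Let $Z\ni1-P$ be orderable, and work in the ordered module $R/Z$. There no $\phi(\omega)$ is a zero divisor. Indeed, if it kills $w\ge0$, then so does each of its monomials, and these generate the unit ideal by Lemma \ref{basic}(iii) and (iv).

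Let $\phi^+=\phi(\omega)$ be the largest value and $\phi^-$ the smallest. By \eqref{harm},
\[
(Q-1)\phi^+\ge0\ge(Q-1)\phi^- .
\]
Multiplication by $\phi^\pm$ preserves the order, so $(Q-1)\phi^+\phi^-=0$. Hence $1-Q\in Z$.

It follows that $\sum_{|\nu|=k}q_\nu(\phi^+-\phi(\omega\nu))=0$ for every $k$. All terms are non-negative, so $q_\nu\phi(\omega\nu)=q_\nu\phi^+$ for all $\nu$. Write $h(F_\omega)$ as a disjoint union of cylinders, and take the $i$-th child of each. The union of these children is a disjoint union of sets $h(F_{\omega\nu})$, $\nu\in\Omega$. Therefore
\[
p_i\phi^+=\sum_{\nu\in\Omega}q_\nu\phi(\omega\nu)=\Big(\sum_{\nu\in\Omega}q_\nu\Big)\phi^+ ,
\]
and $p_i$ lies in the subring generated by the $q_j$. Exchanging $\brho$ and $\btau$ finishes the proof. \qed

\section{\textbf{Finite solutions of a linear equation on the tree}}

In Sections 5 and 6, we assume that $\brho$ has period $1$ and that (i)--(iii) hold.

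Write $A,B,V$ for $A_X,B_X,V_X$. By Lemma \ref{basic}(iv), $B=R/(1-P)$, and all monomials of $R$ lie in $A$. We regard $\CN$, and the orderable ideals containing $1-P$, as ideals of $B$. By (ii),
\[
\eps:=1-Q\in\CN\subset V ,
\]
so $H_Y=H$. By (i) and Lemma \ref{basic}(v), $\J^*=\mathcal B+\J_Y$ for a finite set $\mathcal B\ni0$. Thus $B$ is a finite module over $\Gamma=\Z[\J_Y]$.

For each $i$ and each edge $L$, we have $X_i\in\J_Y+\J^*_L$. The semigroup $\J_X\cap L$ contains all large elements of $\J_L^*\cap L$. So we can fix
\begin{equation}\label{ziL}
z_{iL}\in(\J_X\cap L)\setminus\{0\}\quad\text{with}\quad X_i+z_{iL}\in\J_Y .
\end{equation}

\subsection{Cones stable under the $q_j$}

\begin{lemma}\label{transfer}
Let $C\subset V$ be closed under addition and under multiplication by each $q_j$. Suppose that $\eps V\subset C$ and $C\cup-C=V$. Then $C\cap-C$ is an orderable ideal. In particular, it contains $\CN$.
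\end{lemma}

\begin{proof}
We first find $\gamma_0\in\Gamma$ with $\inf_H\gamma_0>0$ such that $\gamma_0B$ lies in the image of $\Gamma$.

Let $\chi:R\to\R$ be a limit of evaluations at points of $H$, and consider the algebra $B\otimes_{\Gamma,\chi}\mathbb C$. By Lemma \ref{basic}(iv), $\chi$ is positive on the monomials of some edge $L$. These are invertible in the algebra. If $g$ generates $\J^*_L$, then $\zeta=x^g/\chi(x^g)$ has finite order. Since $\J^*\subset\J_Y+\Z g$, each monomial $x^z$ equals $\chi(x^z)$ times a power of $\zeta$. So the algebra is a quotient of some $\mathbb C[\zeta]/(\zeta^k-1)$, and is reduced.

At any of its points we have $|p_i|=\chi(p_i)$ and $\sum p_i=1=\sum\chi(p_i)$, which forces $p_i=\chi(p_i)$. As the $p_i$ generate $B$, the algebra is $\mathbb C$. By Nakayama's lemma, the cokernel of $\Gamma\to B$ is annihilated by some $\gamma$ with $\chi(\gamma)\ne0$. The limits $\chi$ form a compact set, so a finite sum of squares of such $\gamma$ serves as $\gamma_0$.

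Next, let $\gamma\in\Gamma$ with $\inf_H\gamma>0$. By Lemma \ref{polya} for $\btau$, both $\gamma$ and $k\gamma-1$, for large $k$, map $C$ into itself. Since $v=k\gamma v+(k\gamma-1)(-v)$, we conclude that $\gamma v\in C$ if and only if $v\in C$. Using $\gamma_0$ and $\gamma_0b$, we get the same statement for every $b\in B$ with $\inf_Hb>0$.

Take $b=\sum_Lx^{z_{iL}}$. By \eqref{ziL}, $bp_iC\subset C$, and hence $p_iC\subset C$. Now $C\cup\{a\in B:a(x_0)>0\}$ defines the required order on $B/(C\cap-C)$.
\end{proof}

\subsection{The equation}

\begin{pro}\label{poisson}
For every finite set $\CE\subset\CN$ there is a finite set $\Psi\subset V$ with $0\in\Psi$ and
\[
\Psi+\CE\subset q_1\Psi+\dots+q_n\Psi .
\]
\end{pro}

\begin{proof}
Enlarge $\CE$ so that $\CE=-\CE$ and $x^b\eps\in\CE$ for all $b\in\mathcal B$. Given any function $\omega\mapsto e(\omega)\in\CE$ on words, we construct $\psi(\omega)\in V$ with $\psi(\emptyset)=0$ and
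\begin{equation}\label{eq-poisson}
\psi(\omega)+e(\omega)=\sum_jq_j\psi(\omega j).
\end{equation}
The value $\psi(\omega)$ will depend only on the values of $e$ at proper prefixes of $\omega$, and will lie in a finite set independent of $e$. The set of all values obtained is then the required $\Psi$.

\medskip
\textbf{Step 1. Identities with prescribed signs.}
For $\sigma:V\to\{\pm1\}$, consider the finite sums of elements $q_\nu\sigma(\xi)\xi$, with $\xi\in V$, and of elements of $\eps V$. By Lemma \ref{transfer}, they include all of $\CE$. Only finitely many values of $\sigma$ are needed for this, and $\{\pm1\}^V$ is compact.

So there are a finite set $\Xi\subset V$ and integers $d,k_0\ge1$ with the following property. For each $e\in\CE$ and each $\sigma:\Xi\to\{\pm1\}$, there is an identity
\begin{equation}\label{rule}
e=\sum_{|\nu|=d}q_\nu\sum_{\xi\in\Xi}k_{\nu,\xi}\,\sigma(\xi)\xi+\eps v,
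\end{equation}
with integers $0\le k_{\nu,\xi}\le k_0$ and with $v\in V$. The words have been brought to a common length by using $\xi=Q\xi+\eps\xi$.

Fix one such identity for each pair $(e,\sigma)$. Let $\CG$ consist of $\Xi$ and all the $v$ that occur. For a finite sequence $\bu$ in $\CG$, let $v_\bu$ be the product of its terms, with $v_\emptyset=1$.

\medskip
\textbf{Step 2. Long products are small.}
Put $\Lambda=1+dk_0$ and $\eta=(2\Lambda\,\#\CG)^{-1}$. By Lemma \ref{polya}, each $v\in\CG$ is represented by a polynomial $\sum a_zx^z\in R$ with $\sum|a_z|x^z\le\eta$ on $H$. Multiply $K$ of these, and write each exponent in one way as $b+z$. We obtain
\begin{equation}\label{small}
v_\bu=\sum_{b\in\mathcal B,\ z\in\J_Y}\beta_{\bu,b,z}\,x^{b+z}\qquad(|\bu|=K),
\end{equation}
with integer coefficients. By Lemma \ref{growth} for $\btau$,
\[
|\beta_{\bu,b,z}|\le\eta^K\inf_Hx^{-b-z}\le CK^C\eta^K\m_Y(z).
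\]
Moreover, $|\nu|\le CK$ for every word $\nu$ such that $z=\kappa(\nu)$ occurs in \eqref{small}. Here $C\ge1$ is independent of $K$.

Fix $K\ge1$ with $C^2K^{C+1}2^{-K}\#\mathcal B\le\frac12$. Then $\beta_{\bu,b,0}=0$. Next fix $M$ so large that
\begin{equation}\label{load}
CK\,\#\mathcal B\,(\#\CG)^K\big(\Lambda^KM\cdot CK^C\eta^K+1\big)\le M-1 .
\end{equation}

\medskip
\textbf{Step 3. The recursion.}
Each word $\omega$ carries integer \emph{counters} $c_{\bu,\xi}(\omega)$, for $|\bu|<K$ and $\xi\in\Xi$. They are zero at the root. Elsewhere they equal the counters of the parent plus the increments sent to $\omega$. Put
\[
c(\omega)=\sum_{\bu,\xi} c_{\bu,\xi}(\omega)\,v_\bu\xi .
\]
A \emph{task of type} $\bu$ is a copy of an element $v_\bu e$ with $e\in\CE$. At $\omega$ we begin with the following tasks:
\begin{itemize}
\item $e(\omega)$, of type $\emptyset$;
\item the tasks of type $\emptyset$ sent to $\omega$, whose sum we call $w(\omega)$;
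\item for each counter, $|c_{\bu,\xi}(\omega)|$ tasks $\pm v_{\bu\xi}\eps$ of type $\bu\xi$, with the sign of the counter.
\end{itemize}
Their total is $e(\omega)+w(\omega)+\eps c(\omega)$. We treat the types in order of increasing length.

For $|\bu|<K$, choose $\sigma$ by a fixed rule so that $\sigma(\xi)c_{\bu,\xi}(\omega)\le0$ for all $\xi$. Apply \eqref{rule} to each task $v_\bu e$. That is, send the increment $k_{\nu,\xi}\sigma(\xi)$ to the counter $c_{\bu,\xi}$ at $\omega\nu$, and create at $\omega$ the task $v_{\bu v}\eps$ of type $\bu v$.

For $|\bu|=K$, the tasks add up to $a\,v_\bu\eps$ for an integer $a$. Apply \eqref{small}. That is, for each $b$ and $z$, send $|a\beta_{\bu,b,z}|$ tasks $\pm x^b\eps$ of type $\emptyset$, with the sign of $a\beta_{\bu,b,z}$. Spread them as evenly as possible, by a fixed rule, over the $\m_Y(z)$ words $\omega\nu$ with $\kappa(\nu)=z$.

\medskip
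\textbf{Step 4. Bounds.}
We show by induction on $\omega$ that there are at most $\Lambda^{|\bu|}M$ tasks of type $\bu$ at $\omega$. For $\bu=\emptyset$ this follows from \eqref{load}, whose left side bounds the number of tasks sent to $\omega$.

In one step along a branch, $c_{\bu,\xi}$ changes by at most $k_0\Lambda^{|\bu|}M$. It can increase only if it was $\le0$ at the word $d$ steps earlier, and it can decrease only if it was $\ge0$ there. Hence
\[
|c_{\bu,\xi}(\omega)|\le dk_0\Lambda^{|\bu|}M .
\]
Tasks of type $\bu v$ come from the tasks of type $\bu$ and from at most one counter. So there are at most $(1+dk_0)\Lambda^{|\bu|}M$ of them, as claimed.

\medskip
\textbf{Step 5. The solution.}
Write $\omega'\prec\omega$ if $\omega'$ is a proper prefix of $\omega$. Let $o(\omega',\omega)\in V$ be the total value sent from $\omega'$ to $\omega$, where a unit increment of $c_{\bu,\xi}$ has value $v_\bu\xi$. By construction,
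\begin{align*}
\sum_{\nu\ne\emptyset}q_\nu\,o(\omega,\omega\nu)&=e(\omega)+w(\omega)+\eps c(\omega),\\
\sum_{\omega'\prec\omega j}o(\omega',\omega j)&=c(\omega j)-c(\omega)+w(\omega j).
\end{align*}
Define
\[
\psi(\omega)=c(\omega)+w(\omega)+\sum_{\omega'\prec\omega}\ \sum_{\nu\ne\emptyset}q_\nu\,o(\omega',\omega\nu).
\]
The second identity gives
\[
\sum_jq_j\psi(\omega j)=Qc(\omega)+\sum_{\omega'\preceq\omega}\ \sum_{\nu\ne\emptyset}q_\nu\,o(\omega',\omega\nu),
\]
and the first turns this into \eqref{eq-poisson}. Nothing is sent further than $\max(d,CK)$ steps. So Step 4 confines $\psi$ to a fixed finite set.
\end{proof}

Call a set $\Phi\subset B$ \emph{stable} if $\Phi\subset\sum_jq_j\Phi$. The sets $\sum_{|\omega|=k}q_\omega\Phi$ then increase with $k$. We denote their union by $\langle\Phi\rangle$.

\begin{lemma}\label{absorb}
There is a finite stable set $\Phi_1\subset1+V$ with $1\in\Phi_1$ and $\Phi_1+\CN\subset\langle\Phi_1\rangle$.
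\end{lemma}

\begin{proof}
Since $1=Q+\eps$, Proposition \ref{poisson} with $\CE=\{\eps\}$ gives a finite stable set $\Phi_0=1+\Psi$ containing $1$.

Let $e_1,\dots,e_l$ generate $\CN$ as a $\Gamma$-module, and put $\CE'=\{0\}\cup\bigcup_a\pm e_a\Phi_0$. A second application, with $\CE=\eps+\CE'$, gives a finite set $\Phi_1\subset 1+V$ with $1\in\Phi_1$ and $\Phi_1+\CE'\subset\sum q_j\Phi_1$. By iteration,
\[
\Phi_1+\sum_\omega q_\omega e(\omega)\subset\langle\Phi_1\rangle
\]
for every finitely supported function $e$ with values in $\CE'$.

Every element of $\CN$ has the form $\sum q_\omega e(\omega)$. Indeed, it is a finite sum of terms $\pm q_\nu e_a$. Since $1\in\sum_{|\omega|=k}q_\omega\Phi_0$ for all $k$, the different terms can be expanded over words of different lengths.
\end{proof}

\section{\textbf{Proof of Theorem \ref{main-2} for period one}}

For $a\in A$, let $\mathfrak i(a)$ be the ideal of $B$ generated by the monomials of a positive representative in $R$. The map $\pi_t$ does not change this ideal, so it is well defined by Lemma \ref{cut}. The assignment $\mathfrak i$ respects sums and products. For $v\in V$ we have $\mathfrak i(1+v)=B$, because $2(1+v)=1+(1+2v)$. Consequently, for $z\in\J^*$ and $w,w_\omega\in1+V$,
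\begin{equation}\label{ideal}
x^zw=\sum_{\omega\in\Omega}q_\omega w_\omega\quad\Longrightarrow\quad x^zB=\sum_{\omega\in\Omega}q_\omega B .
\end{equation}

\begin{defi}
A tuple $(b_1,\dots,b_k)$ in $B$ \emph{splits over} a set $S\subset1+V$ if some cut set for $\btau$ has a partition $\Omega_1,\dots,\Omega_k$ with $b_l\in\sum_{\omega\in\Omega_l}q_\omega S$ for every $l$.
\end{defi}

\subsection{Splitting the first-level cylinders}

\begin{lemma}\label{split1}
For every orderable ideal $Z\subset V$, the tuple $(p_1,\dots,p_m)$ splits over $1+Z$.
\end{lemma}

\begin{proof}
Fix $i$, and for each edge $L$ choose a word with $\kappa=z_{iL}$. These words have different first letters, so their cylinders are disjoint. Subdivide the complement of these cylinders finely. By Lemma \ref{basic}(iv), we get
\[
1=\sum_Lx^{z_{iL}}(1+a_{iL})\quad\text{in }B,\qquad a_{iL}\in A .
\]
By (iii), there are $\gamma_{iL}\in\Gamma$ with $\gamma_{iL}\equiv1+a_{iL}$ modulo $Z$. Then $\sum_{i,L}x^{X_i+z_{iL}}\gamma_{iL}-1$ is an element of $\Gamma$ that maps into $Z$.

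The exponents $X_i+z_{iL}$ meet every edge, so their monomials generate the unit ideal of $B_Y$. Subtracting multiples of the element above from the $\gamma_{iL}$, we may therefore assume that it vanishes in $B_Y$. Since $\gamma_{iL}\ge1$ on $H$, we have $\gamma_{iL}\in A_Y$.

Lemma \ref{cut} for $\btau$ now yields a partition $(\Omega_i)$ of a cut set with
\[
\sum_{\omega\in\Omega_i}q_\omega=p_i\sum_Lx^{z_{iL}}\gamma'_{iL},\qquad \gamma'_{iL}\in\gamma_{iL}+\eps\Gamma .
\]
The right side is $p_i(1+v_i)$ with $v_i\in Z$. By \eqref{ideal}, $p_iv_i\in\sum_{\Omega_i}q_\omega Z$, and the lemma follows.
\end{proof}

\begin{lemma}\label{split2}
There is a finite set $\Theta\subset1+V$ containing $1$ such that, for each $\theta\in\Theta$, the tuple $(p_1,\dots,p_m)$ splits over $\{w\in1+V:\theta w\in\Theta+\CN\}$.
\end{lemma}

\begin{proof}
We work in the $B_Y$-algebra $B/\CN$. By Lemma \ref{nil}, $\mathcal U=1+V/\CN$ is a group. For $\sigma:\mathcal U\to\{\pm1\}$, let $U_\sigma$ be the monoid generated by all $w^{\sigma(w)}$. Let $U$ be the set of sums $\sum c_kw_k$, where $w_k\in U_\sigma$, $c_k\in A_Y$, and $\sum c_k=1$ in $B_Y$.

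The set $U$ is a monoid, it is closed under such combinations, and $U\cup U^{-1}=\mathcal U$. It is also closed under roots: if $w^N\in U$ and $w^{-1}\in U$, then $w=w^N(w^{-1})^{N-1}\in U$.

\medskip
\emph{Claim. There is an orderable ideal $Z\subset V$ such that $1+Z$ maps into $U$.}
\medskip

Let $\mathfrak n$ be the image of $V_Y$ in $B/\CN$, and put $C'=\{v\in\mathfrak n:1+v\in U\}$. Clearly $q_jC'\subset C'$.

We show that $(1+\mathfrak n)C'\subset C'$. Let $v\in C'$ and $a\in V_Y$. Write $a=a^+-a^-$ as in Lemma \ref{polya} for $\btau$, with $k=2$. Let $u\in1+V_Y$ be a lift of $(1+v)^{-1}$. The elements
\[
c_0=a^-,\qquad c_1=(1-a^--2a^+)+a^+(2-u),\qquad c_2=a^+u
\]
lie in $A_Y$ and have sum $1$. Moreover,
\[
c_0+c_1(1+v)+c_2(1+v)^2=1+(1+a)v ,
\]
so $(1+a)v\in C'$. The identities
\[
1+v+v'=(1+v)\Big(1+\frac{v'}{1+v}\Big),\qquad \frac1{1+v}=1+\frac{-v}{1+v}
\]
now show that $C'$ is closed under addition and that $C'\cup-C'=\mathfrak n$.

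By Lemma \ref{roots} for $\btau$, some positive integer $k$ multiplies $V/\CN$ into $\mathfrak n$. Lemma \ref{transfer} applies to $C=\{v\in V:kv\in C'\}$, and we take $Z=C\cap-C$. For $v\in Z$ and $N=k\cdot K_0!$, the binomial formula gives $(1+v)^N\in1+kZ$ modulo $\CN$. So $(1+v)^N\in U$, and hence $1+v\in U$. This proves the claim.

\medskip
Take a splitting from Lemma \ref{split1} for this $Z$. By the claim and Lemma \ref{cut}, each of its coefficients is congruent modulo $\CN$ to a sum $\sum q_\nu w_\nu$ over a cut set, with $w_\nu\in U_\sigma$. By \eqref{ideal}, these $q_\nu$ generate $B$. So the $w_\nu$ can be lifted to $B$ in a way that makes the congruence an equality. Thus $(p_1,\dots,p_m)$ splits over the preimage of $U_\sigma$.

By compactness of $\{\pm1\}^{\mathcal U}$, there are $w_1,\dots,w_l\in\mathcal U$ and $k_1\ge1$ with the following property. For any signs $\sigma_1,\dots,\sigma_l$, some splitting has all its coefficients congruent to products $\prod w_a^{\sigma_aj_a}$ with $0\le j_a\le k_1$. Let $\Theta$ be a set of lifts of the products $\prod w_a^{c_a}$ with $|c_a|\le k_1$. For such a product, use signs with $\sigma_ac_a\le0$.
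\end{proof}

\subsection{Splitting arbitrary cylinders}

\begin{lemma}\label{split3}
There is a finite set $\Phi\subset1+V$ with the following property. Whenever $x^{z_1}+\dots+x^{z_k}\in\N[\J_X]$ represents an element of $\Phi\cup\{1\}$, the tuple $(x^{z_1},\dots,x^{z_k})$ splits over $\Phi$, with cut set $\CW_Y(t)$ for any sufficiently large $t$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_l$ generate the ideal $\CN$. With $\Phi_1$ from Lemma \ref{absorb}, put
\[
\Phi=\Theta\Phi_1+e_1\Phi_1+\dots+e_l\Phi_1,\qquad \Sigma=\Phi+\CN=\Theta\Phi_1+\CN ,
\]
where $\Theta\Phi_1$ is the set of products. The set $\Phi$ is finite and stable, and $1\in\Sigma$.

For $\theta\in\Theta$, Lemma \ref{nil} lets us write $1=\theta b_0+\sum e_ab_a$. For $e\in\CN$ and $\phi_0,\dots,\phi_l\in\Phi_1$, we then have
\[
\theta\phi_0+\sum e_a\phi_a+e=\theta(\phi_0+b_0e)+\sum e_a(\phi_a+b_ae).
\]
Hence $\Sigma\subset\langle\Phi\rangle$ by Lemma \ref{absorb}. It is therefore enough to find a splitting over $\Sigma$, since stability allows us to refine the cut set afterwards.

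Let $\phi\in\Sigma$. Multiplying a splitting from Lemma \ref{split2} by $\phi$, we see that $(p_i\phi)_i$ splits over $\Sigma$. Apply this repeatedly to the coefficients. It follows that $(p_\bi\phi)_{\bi\in\CW_X(t)}$ splits over $\Sigma$ for every $t$. By Lemma \ref{cut}, so does $(a_1\phi,\dots,a_k\phi)$ whenever $a_j\in A$ and $\sum a_j=1$.

Now let $\phi=\sum x^{z_j}$, and choose $\phi^*\in1+V$ with $1-\phi\phi^*\in\CN$. Since $\mathfrak i(\phi)=B$, we can write $1-\phi\phi^*=\sum x^{z_j}e'_j$ with $e'_j\in\CN$. Take $a_j=x^{z_j}(\phi^*+e'_j)$. These elements lie in $A$ and have sum $1$, and $a_j\phi\in x^{z_j}(1+\CN)$. By \eqref{ideal}, a splitting of $(a_j\phi)_j$ becomes a splitting of $(x^{z_j})_j$ after its coefficients are changed by elements of $\CN$.
\end{proof}

\subsection{Construction of the map}
Fix a representative $\tilde\phi\in\N[\J_X]$ of each $\phi\in\Phi$. Let $D$ bound $\ell$ on the exponents of all $\tilde\phi$, and on all $X_i$ and $Y_j$. A \emph{pattern} is an element of $\N[\J_X]$ that represents a member of $\Phi\cup\{1\}$ and has $\ell\le3D$ on its exponents. Patterns equal $1$ on $H$, so there are finitely many. Choose $t\ge3D$ such that Lemma \ref{split3} applies to all of them with $\CW=\CW_Y(t)$.

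Let $E\in\D(\brho)$ and $F\in\D(\btau)$. For each concatenation $\nu$ of words from $\CW$, we define a set $U(\nu)\subset E$. It will be a disjoint union of cylinders $E_\bi$ such that $q_\nu^{-1}\sum p_\bi$ is a pattern. Start with $U(\emptyset)=E$.

Suppose that $U(\nu)$ has the pattern $\sum x^{z_j}$. Lemmas \ref{split3} and \ref{cut} give a partition $(\Omega_j)$ of $\CW$, elements $\phi_\omega\in\Phi$, and equalities of polynomials
\[
\pi_{t+2D}\,x^{z_j}=\sum_{\omega\in\Omega_j}\pi_{t+2D}(q_\omega\tilde\phi_\omega)=\sum_{\omega\in\Omega_j}q_\omega a_\omega .
\]
Each $a_\omega$ is a pattern, because $t\le\ell(\kappa(\omega))<t+D$. The left side lists the subcylinders in a partition of the $j$-th cylinder of $U(\nu)$. Distribute them according to the right side. This defines non-empty sets $U(\nu\omega)$, $\omega\in\CW$, which partition $U(\nu)$.

Each $U(\nu\omega)$ lies in a single cylinder of ratio at most $\tau_\nu$, and is a union of cylinders of ratio at least $e^{-t-4D}\tau_\nu$. So $U(\nu)$ has diameter $O(\tau_\nu)$. By strong separation, distinct sets $U(\nu\omega)$ are at distance at least $c\tau_\nu$ from each other, for a constant $c>0$. The sets $F_\nu$ satisfy the same estimates. Hence the bijection $F\to E$ that maps each $F_\nu$ onto $U(\nu)$ is bi-Lipschitz. \qed

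\section{\textbf{Proof of Theorem \ref{main-2}, Corollary \ref{cor} and Example \ref{exam}}}

\subsection{Proof of Theorem \ref{main-2}}
Let the period $r\ge2$ of $\brho$ be invertible in $\CO$. We construct a vector $\brho^*$ of period $1$ such that the pair $(\brho^*,\brho)$ satisfies (i)--(iii). These conditions define an equivalence relation. So if $(\brho,\btau)$ satisfies them, Section 6 gives $\D(\brho)\sim\D(\brho^*)\sim\D(\btau)$.

Let $T=\sum x^z$, the sum being over a finite generating set of $\J^*$ that contains $0$. By Lemma \ref{roots}, $T$ is congruent modulo $(1-P)+I^{K_0+1}$ to some $T_0\in\Z[\J]$. As $1/r\in\CO$, there is $\beta\in\Z[\J]$ which equals a positive constant on $H$ and has $\beta T\le\frac12$ there.

By Lemma \ref{polya}, $\beta$ and $1-\beta T_0$ are congruent modulo $1-P$ to some $\beta_1,\beta_2\in\N[\J]$. After multiplication by $P$, these have no constant term. Let $\brho^*$ be the vector with polynomial $P^*=\beta_1T+\beta_2$, and let $\J'$ be its semigroup. Then
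\begin{equation}\label{star}
1-P^*=b(1-P)+v,\qquad b\in R,\quad v\in I^{K_0+1}.
\end{equation}
So $\brho^*$ has the hypersurface $H$. Differentiating \eqref{star} gives $b=\partial P^*/\partial P$ on $H$, whence $\inf_Hb>0$.

Since $\beta_1$ has an exponent on every edge, $\J'\subset\J^*\subset\J'+\J'_L$ for all $L$. By Lemma \ref{basic}(iv), $\Z[\J']$ maps onto $R/(1-P^*)$. Hence $\brho^*$ has the ring $\CO$, and $\J^*$ is admissible for $\brho^*$. Any larger semigroup that is admissible for $\brho^*$ is also admissible for $\brho$. Therefore (i) holds, and $\brho^*$ has period $1$.

By \eqref{star} and Lemma \ref{nil}, $1-P^*\in\CN$. Conversely, let $R/Z$ be ordered, with $1-P^*\in Z$, and put $w=|1-P|$. By Lemma \ref{polya} for $\brho^*$, every element of $R$ acts as a bounded operator, every element of $I$ acts as an infinitesimal one, and $w\le k|b(1-P)|$ for some integer $k$.

The convex subgroup generated by $w$ is thus an ideal. The quotient by it is ordered and satisfies $P=1$, so this subgroup contains the image of $I^{K_0}$. It follows that $v$ is infinitesimal compared with $w$, and in particular $2k|v|\le w$. But \eqref{star} gives $w\le k|v|$. Hence $w=0$, which proves (ii).

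Finally, the monomials of $P^*$ generate $R/Z$, and so do those of $P$ by Lemma \ref{roots}. This proves (iii). \qed

\subsection{Proof of Corollary \ref{cor}}
Given (i), condition (ii) is equivalent to $\CN_X=\CN_Y$. When both periods are invertible, (iii) follows from Lemmas \ref{nil} and \ref{roots}. \qed

\subsection{Proof of Example \ref{exam}}
Expanding shows that $P'$ and $P''$ are positive, and that
\[
1-P=f\cdot(1+u+2u^2-u^3+u^4).
\]
So all three hypersurfaces are $\{f=0\}$, and the dimensions agree. All three semigroups equal
\[
\J=\{(a,z)\in\N\times\N^{s-1}: z\ne0\ \text{ or }\ 3\mid a\}.
\]
The growth functions agree by the remark after Lemma \ref{growth}.

For the edge $L$ of $u$, the number $\xi=\xi_L=\sqrt5-2$ is a fundamental unit of $\Z[\sqrt5]$, so \eqref{test} applies. On $H$, each $y_l$ is a rational function of the other variables with a simple pole along $u=-1$. So no non-integral power of $y_l$ lies in $\CO$. Hence the periods are $1$, and $\J^*\subset\bC\cap(\J+\J_L)=\J$.

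Order $\R[\eta]/(\eta^2)$ lexicographically. Define a ring homomorphism from $R$ to it by
\[
u^3\mapsto\xi-\frac{1+\xi}{4+2\xi}\,\eta,\qquad u^{3a}y_1\mapsto\xi^a\eta,
\]
sending all other monomials that involve some $y_l$ to $0$. Monomials have non-negative images, so the kernel is orderable. The image of $P$ is $1$, and that of $P'$ is $1+\xi\eta$. By Theorem \ref{main-1}, $\D(\brho)\not\sim\D(\brho')$.

Finally, let $R/Z$ be ordered, where $Z$ contains $1-P'$ or $1-P''$. Let $\mathfrak a\subset R$ be the ideal of $\Z[\N^s]$ generated by the $y_l$. Call $a\in\mathfrak a$ non-negative if $x^za\ge0$ in $R/Z$ for all monomials $x^z\in\mathfrak a$. For each $a$, one of $\pm a$ is non-negative, and the notion is preserved by addition and by all monomials of $\Z[\N^s]$. It therefore makes a quotient of $\mathfrak a$ an ordered $\Z[\N^s]$-module, on which $P'$, respectively $P''$, acts as the identity.

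By Lemma \ref{normal}, $f$ annihilates this quotient, which means that $f\mathfrak a^2\subset Z$. In particular $P'-P''=uy^2f\in Z$, so (ii) holds for $\brho'$ and $\brho''$. Conditions (i) and (iii) hold because both semigroups equal $\J=\J^*$. Theorem \ref{main-2} gives $\D(\brho')\sim\D(\brho'')$. \qed

\end{document}
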